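\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\SS}{\mathbb{S}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sst}{\mathrm{sst}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\MZ}{\mathbf{M}\mathbb{Z}}
\newcommand{\MQ}{\mathbf{M}\mathbb{Q}}
\newcommand{\Qsst}{\mathcal{Q}^{\mathrm{sst}}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Ext}{Ext}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
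\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title[Semi-topological comparison theorems]{Comparison theorems for semi-topological cohomology theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heller showed that semi-topological cobordism of a smooth complex variety of dimension $d$ agrees with complex cobordism in weights $q\geq d$, and hence after inverting a Bott element. We lift this element to the sphere and prove Bott inversion for every motivic spectrum and every, possibly singular, variety. We then treat weights below the dimension, for a class of spectra containing the sphere, cobordism and $K$-theory. In the range $2q-p\geq d-1$, which cannot be enlarged, the obstruction to the integral comparison is an explicit rational vector space, and it vanishes in a number of cases. For smooth projective varieties, surjectivity in this range is equivalent to Grothendieck's standard conjectures. In particular, the semi-topological Quillen--Lichtenbaum conjecture implies the standard conjectures.
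\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A motivic spectrum $E$ over $\C$ determines an algebraic cohomology theory and, by realization, a topological one. Between them lies a semi-topological theory, obtained by letting algebraic classes vary in continuous families. The classical examples are morphic cohomology \cite{FL92} and semi-topological $K$-theory \cite{FW01}. The construction for general $E$ is due to Heller \cite{Hel15} and to Krishna--Park \cite{KP15}. The basic problem about these theories is to decide when the comparison map
$$
c:E^{p,q}_{\sst}(X)\longrightarrow E^{p}_{\tp}(X):=(\Re E)^{p}(X(\C))
$$
is an isomorphism.

Heller proves that it is in two situations. The first is that $X$ is a point, $E$ is effective and $q\geq 0$ \cite[Theorem 5.15]{Hel15}. The second is that $E=\MGL$, $X$ is smooth and quasi-projective, and $q\geq \dim X$ \cite[Theorem 6.3]{Hel15}. He deduces that inverting a lift of the Friedlander--Mazur element $s$ turns semi-topological cobordism into periodic complex cobordism. In this paper we remove the restrictions on $E$ and $X$ from the last result, and we then go below the bound $q\geq\dim X$.

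The first step is Theorem \ref{thm:bott}. For every $E$, every separated scheme $X$ of finite type, and every bidegree, the semi-topological groups are given by Voevodsky's slice filtration:
$$
E^{p,q}_{\sst}(X)\cong \pi_{-p}\Re\big(f_{-q}F(X_+,E)\big).
$$
The element $s$ is defined already over the sphere spectrum $\SS$, and
$$
E^{*,*}_{\sst}(X)[s^{-1}]\cong E^{*}_{\tp}(X)[s,s^{-1}].
$$
No product, orientation or connectivity is assumed of $E$. If $E$ is effective, then $c$ is an isomorphism for $q\geq \dim X$. These statements follow quickly from Heller's theorem for a point, once it is applied to function spectra.

Smaller weights take more work. Write $d=\dim X$ and $n=2q-p$. The model is the semi-topological Quillen--Lichtenbaum conjecture, which predicts for smooth $X$ that $K_n^{\sst}(X)\to KU^{-n}(X(\C))$ is bijective for $n\geq d-1$ and injective for $n=d-2$; see \cite{FHW04}, and \cite{Wei26} for a recent discussion. We consider the same range for \emph{even} spectra, those built from the spheres $S^{2i,i}$. Examples are $\SS$, $\MGL$ and $\KGL$. Let $C^{p,q}(X;E)$ be the relative groups of the map $c$. In Theorem \ref{thm:range} we show that for even $E$, arbitrary $X$, and $n\geq d-1$,
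$$
C^{p,q}(X;E)\cong\bigoplus_{w=2}^{d-1}C^{2w-n,w}(X;\MQ)\otimes\pi_{2(w-q)}\Re E .
$$
So the integral problem for all of these theories is governed by rational morphic cohomology in the weights $2,\dots,d-1$. This has the following unconditional consequences for $n\geq d-1$.
\begin{itemize}
\item The kernel of $c$ is divisible and its cokernel is torsion free.
\item The map $c$ is bijective for all $X$ of dimension at most two, and for smooth projective rationally connected $X$ of dimension at most four.
\item For $E=\SS$ and $q\leq 1$, it is bijective for all $X$.
\item It is split surjective for all $X$ if also $n\geq 2d-3$. It is split surjective in the whole range if $X$ is smooth, projective and satisfies the Lefschetz standard conjecture, for instance if $X$ is an abelian variety.
\end{itemize}
Neither of the bounds $q\geq d$ and $n\geq d-1$ can be lowered; see Remark \ref{rem:sharp}.

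One would like $c$ to be bijective for $n\geq d-1$ and all $X$. We do not prove this, but we determine what its surjective half amounts to for smooth projective varieties. By Theorem \ref{thm:standard}, it is equivalent to Grothendieck's standard conjectures over $\C$. So is the surjectivity, for all such varieties, of the single map
$$
\MGL_{\sst}^{d-1,d-1}(X)\longrightarrow MU^{d-1}(X(\C)),
$$
which lies one weight below Heller's bound. Beilinson \cite{Bei12} deduced the standard conjectures from a weak form of Suslin's conjecture, involving cycles of all dimensions. Our argument shows that one-cycles suffice, and therefore that the semi-topological Quillen--Lichtenbaum conjecture implies the standard conjectures. Injectivity for general $X$ of dimension at least three is left open, even under the standard conjectures.

Several special cases and analogues precede these results. For $K$-theory, Bott inversion and split surjectivity in high degrees go back to Friedlander--Walker and Walker \cite{FW03,Wal02}. Friedlander--Haesemeyer--Walker \cite{FHW04} derive the conjectured range for $K$-theory from Suslin's conjecture and prove it for a class containing smooth surfaces. Voineagu \cite{Voi08} treats varieties with small Chow groups. The spectral sequence from morphic cohomology to $\MGL_{\sst}$ is in \cite{Hel15,KP15}. With finite coefficients, Bott inversion for general theories is studied in \cite{ELSO22,BEO20}. Our use of the slice tower in Section \ref{sec:range} follows these papers and Levine \cite{Lev14}.

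The paper is arranged as follows. Section \ref{sec:prelim} recalls the constructions and the results of Heller that we use. Section \ref{sec:bott} contains the slice formula and Bott inversion. Weights below the dimension are treated in Section \ref{sec:range}, and the standard conjectures in Section \ref{sec:standard}.

\textbf{Notation:} Objects of $\Sch/\C$ are separated and of finite type. We have $S^{p,q}=S^{p-q}\wedge\G_m^{\wedge q}$. We denote internal function spectra by $F(-,-)$, mapping spectra by $\map(-,-)$, and $F(K,\SS)$ by $DK$. The cofiber of multiplication by $\ell$ on $E$ is $E/\ell$, and the rationalization is $E_\Q$. Results of \cite{Hel15} are numbered as in the arXiv version.

\section{Preliminaries}\label{sec:prelim}
In this section we put the semi-topological construction in the form in which it will be used. We regard $\SH(\C)$ as a symmetric monoidal stable $\infty$-category, so no point-set fibrant replacement is needed.

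\subsection{Schemes and slices}
By resolution of singularities and \cite{Voe10}, every $X$ in $\Sch/\C$ has a suspension spectrum in $\SH(\C)$, which we denote by $X_+$. This assignment takes products to smash products and abstract blow-up squares to pushouts. Topological realization $\Re:\SH(\C)\to\SH$ is symmetric monoidal, preserves colimits, and sends $X_+$ to $\Sigma^\infty X(\C)_+$. See \cite[Sections 4.1, 4.2]{Hel15}. We identify $\Re S^{p,q}$ with $S^p$ using the unit circle in $\C^\times$.

A motivic spectrum is \emph{effective} if it lies in the localizing subcategory $\SH^{\mathrm{eff}}$ generated by the $X_+$ with $X$ smooth. Let $f_mE\to E$ be the universal map from an object of $\Sigma^{2m,m}\SH^{\mathrm{eff}}$, and let $s_mE$ be the cofiber of $f_{m+1}E\to f_mE$. The functors $f_m$ preserve colimits, and $f_m\Sigma^{p,q}\simeq\Sigma^{p,q}f_{m-q}$.

\begin{lemma}\label{lem:cells}
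Let $X$ in $\Sch/\C$ have dimension at most $d$.
\begin{enumerate}
\item The spectrum $X_+$ is an iterated finite colimit of spectra $U_+$, with $U$ smooth and quasi-projective of dimension at most $d$.
\item If $X$ is smooth and $U\subseteq X$ is open and dense, then $X/U$ is a finite extension of spectra $\Sigma^{2r,r}Z_+$, with $r\geq1$ and $Z$ smooth of dimension at most $d-r$.
\item The spectrum $X_+$ is compact, dualizable and effective, and $\Sigma^{2d,d}D(X_+)$ is effective.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) we may assume that $X$ is reduced. Chow's lemma and resolution of singularities give a proper birational map $X'\to X$ with $X'$ smooth and quasi-projective. It fits in an abstract blow-up square whose other two corners have smaller dimension, and we use induction. For (2), stratify $X\setminus U$ by smooth locally closed subvarieties with trivial normal bundle, and apply homotopy purity.

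We prove (3) by induction on $d$. The spectra with the four stated properties form a thick subcategory $\mathcal D_d$, and $\Sigma^{2r,r}\mathcal D_{d-r}\subseteq\mathcal D_d$ for $r\geq 0$. Let $Y$ be smooth and projective of pure dimension $e\leq d$. Then $Y_+$ is dualizable, with dual the Thom spectrum of $-T_Y$ \cite{Rio05}. An open cover trivializing $T_Y$ exhibits this dual as a finite colimit of spectra $\Sigma^{-2e,-e}V_+$ with $V$ smooth. Thus $Y_+\in\mathcal D_d$. By (2) and induction the same holds for dense open subsets of $Y$. Every smooth connected quasi-projective variety is of this form, so (1) completes the proof.
\end{proof}

\subsection{Semi-topological cohomology}
Let $\sigma$ be the colimit preserving functor from presheaves of spectra on $\Sch/\C$ to $\SH(\C)$ which extends $W\mapsto W_+$. It is symmetric monoidal. Its right adjoint $\omega$ is given by $(\omega E)(W)=\map(W_+,E)$. For a presheaf $P$, Friedlander--Walker form
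$$
|P(\Delta^\bullet_{\tp})|,\qquad P(\Delta^k_{\tp})=\colim_{\Delta^k_{\tp}\to W(\C)}P(W).
$$
This functor of $P$ preserves colimits and sends the presheaf represented by $W$ to $\Sigma^\infty W(\C)_+$. It is therefore $\Re\circ\,\sigma$. Put
$$
G(E)=\Re(\sigma\omega E).
$$
Heller's spectrum $\Qsst E$ is obtained by applying the same colimits to $W\mapsto F(W_+,E)$. Since $X_+$ is compact, the theory it represents is
\begin{equation}\label{eqn:def}
E^{p,q}_{\sst}(X)=\pi_0\,G\big(\Sigma^{p,q}F(X_+,E)\big).
\end{equation}

The functor $G$ is lax symmetric monoidal. It preserves colimits because each $W_+$ is compact. The counit of the adjunction gives a monoidal transformation $c:G(E)\to\Re E$, and the composite $\map(\SS,E)\to G(E)\to\Re E$ is the map given by realization. As $X_+$ is dualizable, $\Re F(X_+,E)$ is the spectrum of maps from $X(\C)_+$ to $\Re E$. Thus $c$ induces the comparison map of the introduction.

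\begin{theorem}[{\cite[Theorems 5.15 and 4.11(3)]{Hel15}}]\label{thm:heller}
\leavevmode
\begin{enumerate}
\item If $E$ is effective, then $c:G(E)\to\Re E$ is an equivalence.
\item For any $E$ and any prime $\ell$, the map $\map(\SS,E/\ell)\to G(E/\ell)$ is an equivalence.
\end{enumerate}
\end{theorem}

For smooth quasi-projective $X$, the group $\MZ_{\sst}^{p,q}(X)$ is morphic cohomology $L^qH^p(X)$ and $\KGL_{\sst}^{p,q}(X)$ is $K^{\sst}_{2q-p}(X)$; see \cite[Section 5]{Hel15} and \cite{KP15}. We write $L^qH^p(X)_\Q$ for $\MQ^{p,q}_{\sst}(X)$ for every $X$.

Over $\C$ we have $\SS_\Q\simeq\MQ$, and rational motivic spectra are the same as rational motives \cite[Chapter 16]{CD19}. In particular, for $E=\MQ$ the comparison map and its cofiber are functorial for algebraic correspondences between smooth projective varieties.

\section{The slice formula and Bott inversion}\label{sec:bott}
In this section $E$ is an arbitrary motivic spectrum. Since $S^{0,1}$ is effective, Theorem \ref{thm:heller} gives an isomorphism $c:\SS^{0,1}_{\sst}(\C)\to\pi_0S^0=\Z$.

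\begin{definition}
The \emph{Bott element} $s\in\SS_{\sst}^{0,1}(\C)$ is the class with $c(s)=1$.
\end{definition}

Its image in $\MGL_{\sst}^{0,1}(\C)$ is the element used by Heller, since that is also the unique class mapping to $1$. The lax monoidal structure of $G$ gives operations $s:E_{\sst}^{p,q}(X)\to E_{\sst}^{p,q+1}(X)$, and $c(sx)=c(x)$.

\begin{theorem}\label{thm:bott}
Let $E$ be a motivic spectrum and let $X$ be in $\Sch/\C$.
\begin{enumerate}
\item For all $p,q$ there is a natural isomorphism
$$
E^{p,q}_{\sst}(X)\cong\pi_{-p}\Re\big(f_{-q}F(X_+,E)\big),
$$
under which $c$ is induced by $f_{-q}\to\mathrm{id}$.
\item The maps $x\mapsto c(x)s^q$ in weight $q$ induce an isomorphism
$$
E^{*,*}_{\sst}(X)[s^{-1}]\cong E^*_{\tp}(X)[s,s^{-1}].
$$
It is multiplicative if $E$ is a ring spectrum.
\item If $E$ is effective and $q\geq\dim X$, then $c:E_{\sst}^{p,q}(X)\to E_{\tp}^p(X)$ is an isomorphism for all $p$.
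\end{enumerate}
\end{theorem}
\begin{proof}
\textit{(1)} Let $M$ be a motivic spectrum. Each $W_+$ is effective by Lemma \ref{lem:cells}, so $\omega f_0M\to\omega M$ is an equivalence. Together with Theorem \ref{thm:heller}(1) this gives natural equivalences
$$
G(M)\xleftarrow{\ \simeq\ }G(f_0M)\xrightarrow{\ \simeq\ }\Re f_0M
$$
over $\Re M$. Take $M=\Sigma^{p,q}F(X_+,E)$, and use (\ref{eqn:def}) and $f_0\Sigma^{p,q}\simeq\Sigma^{p,q}f_{-q}$.

\textit{(2)} Consider the map
$$
\colim_q\pi_*G(\Sigma^{0,q}M)\longrightarrow\pi_*\Re M,
$$
where the colimit is taken along $s$. Both sides are homological functors of $M$ which preserve sums. If $M=\Sigma^{a,b}W_+$, then $\Sigma^{0,q}M$ is effective for $q\geq -b$, so the map is bijective. Such spectra generate $\SH(\C)$, so it is bijective for all $M$, in particular for $F(X_+,E)$. It is multiplicative because $c$ is monoidal.

\textit{(3)} We have $F(X_+,E)\simeq D(X_+)\wedge E$. By Lemma \ref{lem:cells}(3) this lies in $\Sigma^{-2q,-q}\SH^{\mathrm{eff}}$, so $f_{-q}$ does not change it.
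\end{proof}

\begin{remark}
For $E=\SS$ and $X$ a point, part (1) identifies the semi-topological coefficients in all weights with the homotopy groups of the realized slice tower. Levine \cite{Lev15} has shown that the spectral sequence of this tower is, after reindexing, the Adams--Novikov spectral sequence.
\end{remark}

\section{Weights below the dimension}\label{sec:range}
In this section we compute the failure of the comparison in the range $2q-p\geq\dim X-1$. Let $\Phi$ be the cofiber of $c:G\to\Re$. For a compact motivic spectrum $K$ put
$$
C^{p,q}(K;E)=\pi_0\,\Phi\big(\Sigma^{p,q}F(K,E)\big),
$$
and write $C^{p,q}(X;E)$ when $K=X_+$. There is a long exact sequence
\begin{equation}\label{eqn:les}
\cdots\to C^{p-1,q}(X;E)\to E_{\sst}^{p,q}(X)\xrightarrow{c}E^p_{\tp}(X)\to C^{p,q}(X;E)\to\cdots.
\end{equation}
These groups are cohomological in $K$ and homological in $E$. They commute with sums and filtered colimits in $E$, and $C^{p,q}(K;\Sigma^{a,b}E)=C^{p+a,q+b}(K;E)$.

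For fixed $E$, $q$ and $p_0$, the condition that $C^{p,q}(K;E)=0$ for all $p\leq p_0$ is preserved by finite colimits in $K$. By Lemma \ref{lem:cells}(1), it holds for all schemes of dimension at most $d$ as soon as it holds for the smooth quasi-projective ones.

\subsection{Motivic cohomology}
We first collect what is known for Eilenberg--MacLane spectra.

\begin{lemma}\label{lem:mot}
Let $X$ in $\Sch/\C$ have dimension at most $d$, and let $\ell$ be a prime.
\begin{enumerate}
\item $C^{p,q}(X;\MZ/\ell)=0$ if $2q-p\geq d-1$.
\item $C^{p,q}(X;\MQ)=0$ if $q\geq d$, and also if $p\leq q\leq 1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both spectra are effective, so the groups vanish for $q\geq d$ by Theorem \ref{thm:bott}(3). If $q\leq d-1$ and $2q-p\geq d-1$, then $p\leq q$. It remains to treat $p\leq q$, with $q\leq1$ in the rational case. We may take $X$ to be smooth and quasi-projective.

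If $q<0$, motivic cohomology of weight $q$ vanishes identically, and hence so does its semi-topological version. Singular cohomology vanishes in degrees $p\leq q<0$. This settles negative weights.

For $q\geq0$, Theorem \ref{thm:heller}(2) identifies the comparison map for $\MZ/\ell$ with $H^p(X,\Z/\ell(q))\to H^p(X(\C),\Z/\ell)$. By the Beilinson--Lichtenbaum theorem \cite{Voe11} and the comparison of \'etale and singular cohomology, this is bijective for $p\leq q$ and injective for $p=q+1$. This proves (1).

In weight zero, the morphic cohomology of a smooth variety is $H^0(X(\C))$, concentrated in degree zero. This gives (2) for $q=0$. If $Y$ is smooth and projective, then $L^1H^p(Y)\to H^p(Y(\C))$ is bijective for $p\leq1$, and for $p=2$ it is the inclusion of the N\'eron--Severi group \cite[Theorem 9.3]{FL92}. So (2) holds for $Y$. Embed $X$ as a dense open subset of such a $Y$. For $p\leq 1$, the group $C^{p,1}(X;\MQ)$ then injects into $C^{p+1,1}(Y/X;\MQ)$. By Lemma \ref{lem:cells}(2), it suffices to see that $C^{p+1-2r,1-r}(Z;\MQ)=0$ for $r\geq1$ and $Z$ smooth. This was shown above, since $p+1-2r\leq 1-r\leq0$.
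\end{proof}

\subsection{Even spectra}
\begin{definition}
The \emph{even} motivic spectra are the smallest class which contains the spheres $S^{2i,i}$, $i\in\Z$, and is closed under extensions, retracts and filtered colimits.
\end{definition}

By homotopy purity and the Schubert stratification, the Thom spectrum of a vector bundle on a Grassmannian is even. Hence $\MGL$ is even. So is $\KGL\simeq\P^\infty_+[\beta^{-1}]$, where $\beta$ has bidegree $(2,1)$ \cite{GS09}.

\begin{lemma}\label{lem:split}
If $E$ is even, then $E_\Q\simeq\bigvee_{i\in\Z}\Sigma^{2i,i}\MQ\otimes\pi_{2i}\Re E$.
\end{lemma}
\begin{proof}
Put $V_i(E)=[S^{2i,i},E_\Q]$. Consider the condition that the natural map
$$
\bigoplus_i\,[K,\Sigma^{2i,i}\MQ]\otimes V_i(E)\longrightarrow[K,E_\Q]
$$
is bijective for all compact $K$. It is preserved by retracts and filtered colimits. Since $H^{2m}(\C,\Q(m))=0$ for $m\neq0$, it holds exactly when $E_\Q$ is a wedge of spectra $\Sigma^{2i,i}\MQ$. Since $H^{2m+1}(\C,\Q(m))=0$ for all $m$, any extension of two such wedges splits. So the condition holds for all even spectra. Applying $\Re$ identifies $V_i(E)$ with $\pi_{2i}\Re E\otimes\Q$.
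\end{proof}

For finite coefficients we use three facts about the slice tower.
\begin{enumerate}
\item[(S1)] The slices of the sphere are
$$
s_t\SS\simeq\bigvee_{a=0}^{t}\Sigma^{2t-a,t}\,\mathbf M\Ext^{a,2t}_{MU_*MU}(MU_*,MU_*)
$$
\cite[Theorem 2.12]{RSO19}. Here $s_0\SS=\MZ$. For $t>0$ the Ext groups are finite, and they are zero when $a=0$.
\item[(S2)] For $K$ compact and integers $a,b,m,d$, there is $t\geq m$ such that the map of Nisnevich homotopy sheaves $\pi_{a,b}f_tK\to\pi_{a,b}f_mK$ is zero on all smooth varieties of dimension at most $d$ \cite[Theorems 4 and 7.3]{Lev13}.
\item[(S3)] The spectrum $\Re f_t\SS$ is $(t-1)$-connected \cite[Theorem 5.2]{Lev14}.
\end{enumerate}

\begin{proposition}\label{prop:finite}
Let $E$ be even, let $\ell$ be a prime, and let $X$ in $\Sch/\C$ have dimension at most $d$. Then $C^{p,q}(X;E/\ell)=0$ for $2q-p\geq d-1$.
\end{proposition}
\begin{proof}
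The class of $E$ for which this holds is closed under $\Sigma^{2i,i}$, extensions, retracts and filtered colimits. We may thus take $E=\SS$, and we may take $X$ smooth. Put $K=\SS/\ell$, and fix $p,q$ in the stated range.

For a finite abelian group $A$, the spectrum $\mathbf MA/\ell$ is a finite extension of copies of $\MZ/\ell$ and $\Sigma^{1,0}\MZ/\ell$. In (S1), nonzero finite groups occur only for $a\geq1$. So $s_tK$ is a finite extension of spectra $\Sigma^{2t-b,t}\MZ/\ell$ with $b\geq0$. We have
$$
2(q+t)-(p+2t-b)=2q-p+b\geq d-1,
$$
so Lemma \ref{lem:mot}(1) gives $C^{p,q}(X;s_tK)=0$. Therefore
\begin{equation}\label{eqn:onto}
C^{p,q}(X;f_tK)\longrightarrow C^{p,q}(X;K)
\end{equation}
is surjective for every $t\geq0$.

Since $X(\C)$ has the homotopy type of a finite complex, (S3) provides $m\geq 0$ with $(f_mK)^p_{\tp}(X)=0$. By (\ref{eqn:les}) and Theorem \ref{thm:heller}(2), the boundary map
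$$
C^{p,q}(X;f_mK)\longrightarrow(f_mK)^{p+1,q}(X)
$$
is injective. The Nisnevich descent spectral sequence of $X$ has at most $d+1$ nonzero columns. Applying (S2) repeatedly, we find $t\geq m$ such that $f_tK\to f_mK$ is a composite of $d+1$ maps, each of which is zero on the finitely many homotopy sheaves contributing to bidegree $(p+1,q)$. Each of these maps raises the descent filtration, so $(f_tK)^{p+1,q}(X)\to(f_mK)^{p+1,q}(X)$ is zero. It follows that $C^{p,q}(X;f_tK)\to C^{p,q}(X;f_mK)$ is zero. The surjection (\ref{eqn:onto}) factors through this map, so its target vanishes.
\end{proof}

\subsection{The integral comparison}
\begin{theorem}\label{thm:range}
Let $E$ be even, let $X$ in $\Sch/\C$ have dimension $d$, and put $n=2q-p$. If $n\geq d-1$, then
$$
C^{p,q}(X;E)\cong\bigoplus_{w=2}^{d-1}C^{2w-n,w}(X;\MQ)\otimes\pi_{2(w-q)}\Re E .
$$
If $n\geq d-2$, then $c:E^{p,q}_{\sst}(X)\to E^p_{\tp}(X)$ has divisible kernel and torsion free cokernel.
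\end{theorem}
\begin{proof}
For each prime $\ell$ there is an exact sequence
$$
C^{p-1,q}(X;E/\ell)\to C^{p,q}(X;E)\xrightarrow{\ \ell\ }C^{p,q}(X;E)\to C^{p,q}(X;E/\ell).
$$
By Proposition \ref{prop:finite}, the group $C^{p,q}(X;E)$ is torsion free for $n\geq d-2$ and uniquely divisible for $n\geq d-1$. The last assertion now follows from (\ref{eqn:les}).

Let $n\geq d-1$. Then $C^{p,q}(X;E)=C^{p,q}(X;E_\Q)$. By Lemma \ref{lem:split}, with $w=q+i$, this is the displayed sum taken over all $w\in\Z$. The terms with $w\geq d$ vanish by Lemma \ref{lem:mot}(2). If $w\leq d-1$ then $2w-n\leq w$, so the same lemma removes the terms with $w\leq1$.
\end{proof}

\begin{corollary}\label{cor:iso}
Let $E$ be even and let $X$ in $\Sch/\C$ have dimension $d$. The map $c:E^{p,q}_{\sst}(X)\to E^p_{\tp}(X)$ is bijective for $2q-p\geq d-1$ and injective for $2q-p=d-2$ in each of the following cases.
\begin{enumerate}
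\item $d\leq2$.
\item $E=\SS$ and $q\leq1$.
\item $X$ is smooth and projective, $d\leq4$, and $CH_0(X)_\Q=\Q$.
\item The same conclusion holds rationally for $X$, in all weights, for one even spectrum $E'$ with $E'_\Q\neq0$.
\end{enumerate}
\end{corollary}
\begin{proof}
By (\ref{eqn:les}), the conclusion says that $C^{p,q}(X;E)=0$ for $2q-p\geq d-1$. In case (1) the sum in Theorem \ref{thm:range} is empty. In case (2) the stable stems which occur in it are finite. In case (4), choose $i$ with $\pi_{2i}\Re E'\otimes\Q\neq0$. The theorem for $E'$ in weight $w-i$ shows that $C^{2w-n,w}(X;\MQ)=0$ for $2\leq w\leq d-1$ and $n\geq d-1$, as required.

For (3) we use the decomposition of the diagonal, as in \cite{Voi08}. We may assume that $d$ is $3$ or $4$, and it suffices to show that $C^{j,w}(X;\MQ)=0$ for $j\leq w$ and $w\in\{2,d-1\}$. By \cite{BS83} there is a smooth projective $Y$ of dimension $d-1$ such that the rational motive $M(X)$ is a summand of $\Q\oplus M(Y)(1)[2]$. By duality it is also a summand of $\Q(d)[2d]\oplus M(Y)$. Omitting the coefficients $\MQ$, we obtain split inclusions
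\begin{align*}
C^{j,2}(X)&\subseteq C^{j,2}(\C)\oplus C^{j-2,1}(Y),\\
C^{j,d-1}(X)&\subseteq C^{j-2d,-1}(\C)\oplus C^{j,d-1}(Y).
\end{align*}
All four groups on the right vanish by Lemma \ref{lem:mot}(2).
\end{proof}

By (4), the semi-topological Quillen--Lichtenbaum conjecture for a given $X$ is equivalent to its analogue for cobordism, and to its analogue for the sphere. For a point, (1) gives $E^{p,q}_{\sst}(\C)\cong\pi_{-p}\Re E$ whenever $p\leq2q+1$, including in negative weights.

\begin{corollary}\label{cor:onto}
Let $E$ be even, let $X$ in $\Sch/\C$ have dimension $d$, and let $n=2q-p\geq d-1$. Suppose that $L^jH^j(X)_\Q\to H^j(X(\C),\Q)$ is surjective for all $j\leq2d-2-n$. Then $c:E^{p,q}_{\sst}(X)\to E^p_{\tp}(X)$ is split surjective, with uniquely divisible kernel. The hypothesis holds for every $X$ if $n\geq2d-3$.
\end{corollary}
\begin{proof}
The map $E^p_{\tp}(X)\to C^{p,q}(X;E)$ has rational target, so it factors through the rationalization of its source. By Lemma \ref{lem:split} and Theorem \ref{thm:range}, it is zero provided that $L^wH^{j}(X)_\Q\to H^{j}(X(\C),\Q)$ is surjective for $2\leq w\leq d-1$ and $j=2w-n$. For these values $j\leq2d-2-n$ and $j\leq w$. So every class lifts to $L^jH^j(X)_\Q$, and we multiply the lift by $s^{w-j}$.

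The same argument applies with $p-1$ in place of $p$. Thus $c$ is surjective with kernel $C^{p-1,q}(X;E)$. This is a rational vector space, so the surjection splits. If $n\geq2d-3$, the hypothesis concerns only $j\leq1$ and follows from Lemma \ref{lem:mot}(2).
\end{proof}

\begin{remark}\label{rem:sharp}
Let $E$ be $\SS$ or $\MGL$, let $X=\G_m^d$, and take $(p,q)=(d,d-1)$. The sphere $S^{d,d}$ is a retract of $X_+$. By Theorem \ref{thm:bott}(1), the corresponding summand of $c$ is $\pi_0\Re f_1E\to\pi_0\Re E=\Z$. This is zero, because the map $E\to\MZ$ kills $f_1E$ and induces an isomorphism on $\pi_0\Re$. So $c$ is not surjective. Here $q=d-1$ and $2q-p=d-2$. Hence the bound in Theorem \ref{thm:bott}(3) is sharp in every dimension, and surjectivity cannot hold in general beyond the range $2q-p\geq d-1$.
\end{remark}

\section{Relation to the standard conjectures}\label{sec:standard}
In this section we determine when the comparison map is surjective throughout the range of Theorem \ref{thm:range}. Let $X$ be smooth, projective and connected of dimension $d$, with hyperplane class $h$. Write $H^j(X)=H^j(X(\C),\Q)$.

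The Lefschetz standard conjecture $B(X)$ asserts that for $j\leq d$ the inverse of $h^{d-j}:H^j(X)\to H^{2d-j}(X)$ is induced by an algebraic correspondence. It is equivalent to the existence of some algebraic isomorphism $H^{2d-j}(X)\to H^j(X)$ for each $j<d$, and it implies that the projectors of the Lefschetz decomposition are algebraic \cite[Theorem 4-1]{Kle94}. It holds for surfaces and abelian varieties. Its validity for all complex $X$ implies the other standard conjectures over $\C$; see \cite{Kle94}.

\begin{theorem}\label{thm:standard}
Fix $N\geq1$. The following are equivalent, where in each statement $X$ runs over all smooth projective connected varieties of dimension $d$ with $1\leq d\leq N$.
\begin{enumerate}
\item $B(X)$ holds.
\item For every even $E$ and $2q-p\geq d-1$, the map $E^{p,q}_{\sst}(X)\to E^p_{\tp}(X)$ is split surjective with uniquely divisible kernel.
\item The map $\MGL_{\sst}^{d-1,d-1}(X)\to MU^{d-1}(X(\C))$ is rationally surjective.
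\item The map $K^{\sst}_{d-1}(X)\to KU^{1-d}(X(\C))$ is rationally surjective.
\item The map $L^{d-1}H^{d-1}(X)_\Q\to H^{d-1}(X)$ is surjective.
\end{enumerate}
The implication from \textup{(1)} to \textup{(2)} holds for each $X$ separately.
\end{theorem}

Let $R^j(X)\subseteq H^j(X)$ be the image of $L^jH^j(X)_\Q$. These subspaces are preserved by correspondences of degree zero, that is, by those which preserve cohomological degree. We have $R^j(X)=H^j(X)$ for $j\leq 1$ and for $j\geq d$, by Lemma \ref{lem:mot}(2). We also use Friedlander--Mazur's identification of the topological filtration with the correspondence filtration \cite[Chapter 7]{FM94}. Combined with duality \cite{FL97}, it gives the following.
\begin{enumerate}
\item[(FM)] For $0\leq j\leq d$ there are a smooth projective $Y$ of pure dimension $j$, possibly disconnected, and a cycle $\Gamma\in CH^j(Y\times X)_\Q$ such that $R^j(X)$ is the image of $\Gamma_*:H^j(Y)\to H^j(X)$.
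\end{enumerate}

The main point is the next proposition. The way it uses the theorem of the fixed part is modelled on Andr\'e's deformation principle \cite{And96}.

\begin{proposition}\label{prop:pencil}
Statement \textup{(5)} of Theorem \ref{thm:standard} implies that $R^j(X)=H^j(X)$ for all $j$ and all smooth projective $X$ of dimension at most $N$.
\end{proposition}
\begin{proof}
We may take $X$ connected. We argue by induction on $d=\dim X$ and, for fixed $X$, on $j$. The case $j=d-1$ is the hypothesis, so we may assume $2\leq j\leq d-2$. Choose a general pencil of hyperplane sections $X_t$, with smooth base locus $Z$. Let $\pi:\widetilde X\to X$ be the blow-up along $Z$, with its map to $\P^1$.

\textit{Step 1: a relative correspondence.} The field $\overline{\C(t)}$ is abstractly isomorphic to $\C$, so the induction hypothesis applies to the geometric generic fiber $X_{\bar\eta}$. By (FM) there are a smooth projective $j$-dimensional $Y$ over $\overline{\C(t)}$ and a cycle of codimension $j$ on $Y\times X_{\bar\eta}$ which induces a surjection on $H^j$. This surjectivity can be read in $\ell$-adic cohomology, so it does not depend on the field isomorphism.

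Spreading out, we obtain a smooth connected curve $S$ with a dominant map to $\P^1$ such that $\XX=\widetilde X\times_{\P^1}S$ is smooth over $S$, a smooth projective family $\YY\to S$ of relative dimension $j$, and a cycle $\Gamma$ of codimension $j$ on $\YY\times_S\XX$. By smooth and proper base change, the maps
$$
\Gamma_{u*}:H^j(\YY_u)\longrightarrow H^j(\XX_u),\qquad u\in S(\C),
$$
form a surjection of local systems. Let $\overline S$ be the smooth completion of $S$. Choose smooth projective compactifications $\overline\YY$ and $\overline\XX$ over $\overline S$, such that the projection $\XX\to\widetilde X$ extends to a morphism $g:\overline\XX\to\widetilde X$.

\textit{Step 2: lifting a class.} Let $\alpha\in H^j(X)$. Its restrictions to the $\XX_u$ form a global section of the second local system. The first local system is semisimple \cite[Th\'eor\`eme 4.2.6]{Del71}, so the surjection splits and this section lifts to a global section. By the theorem of the fixed part \cite[Th\'eor\`eme 4.1.1]{Del71}, the lift is the restriction of a class $\beta\in H^j(\overline\YY)$. Now $\overline\YY$ has pure dimension $j+1\leq N$, so $\beta\in R^j(\overline\YY)$ by hypothesis.

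The closure $\overline\Gamma$ of $\Gamma$ in $\overline\YY\times\overline\XX$ has dimension $d=\dim\overline\XX$, so it is a correspondence of degree zero. So is $g_*$, as $\overline\XX$ and $\widetilde X$ have the same dimension. If $m$ is the degree of $\overline S\to\P^1$, we therefore have
$$
\alpha'=\tfrac1m\,g_*\overline\Gamma_*\beta\in R^j(\widetilde X).
$$
Since $\overline\Gamma$ is supported on the fiber product over $\overline S$, the restriction of $\overline\Gamma_*\beta$ to $\XX_u$ is $\Gamma_{u*}(\beta|_{\YY_u})=\alpha|_{\XX_u}$. For general $t$, the map $g$ is \'etale over a neighborhood of $X_t$, and $g^{-1}(X_t)$ consists of $m$ such fibers. Hence $\alpha'|_{X_t}=\alpha|_{X_t}$.

\textit{Step 3: return to $X$.} Write $\alpha'=(a,b)$ in the blow-up decomposition $H^j(\widetilde X)=H^j(X)\oplus H^{j-2}(Z)$, where the second summand is embedded by the Gysin map of the exceptional divisor. Then $a=\pi_*\alpha'$ lies in $R^j(X)$. Let $i:Z\to X_t$ be the inclusion. By the Lefschetz hyperplane theorem $b=b'|_Z$ for some $b'\in H^{j-2}(X)$, and so
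$$
\alpha|_{X_t}=\alpha'|_{X_t}=a|_{X_t}+i_*b=(a+h\,b')|_{X_t}.
$$
Restriction to $X_t$ is injective on $H^j(X)$, so $\alpha=a+h\,b'$. By induction on $j$, the class $b'$ lifts to $L^{j-2}H^{j-2}(X)_\Q$. Multiplying the lift by $h\in L^1H^2(X)$ and by $s$ shows that $h\,b'\in R^j(X)$. Thus $\alpha\in R^j(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:standard}]
Assume $B(X)$. For $0\leq j\leq d$, let $i:Y\to X$ be a smooth linear section of dimension $j$, and let $\theta$ be the algebraic inverse of $h^{d-j}=i_*i^*$. Then $\theta i_*:H^j(Y)\to H^j(X)$ is a surjective correspondence of degree zero. Since $R^j(Y)=H^j(Y)$, we get $R^j(X)=H^j(X)$. Corollary \ref{cor:onto} now gives (2) for $X$.

Statements (3) and (4) follow from (2) by taking $p=q=d-1$ and $E=\MGL$ or $\KGL$. Each of them implies (5), because $\MQ$ is a retract of both $\MGL_\Q$ and $\KGL_\Q$ by Lemma \ref{lem:split}.

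Assume (5). By Proposition \ref{prop:pencil}, $R^j=H^j$ in dimensions at most $N$. From here the argument is a known one (compare \cite{Bei12}), and we recall it. We prove $B(X)$ by induction on $d$. For $j<d$, choose $Y$ and $\Gamma$ as in (FM). Then $\Gamma_*$ is surjective, so its transpose $\Gamma^*:H^{2d-j}(X)\to H^j(Y)$ is injective, with image a Hodge substructure.

By induction $B$ holds for the components of $Y$. So the operator $\epsilon$ on $H^j(Y)$ which acts by $(-1)^r$ on the Lefschetz summand $h^rH^{j-2r}_{\mathrm{prim}}(Y)$ is algebraic. By the Hodge--Riemann relations, the form $(y,y')\mapsto\int_Y\epsilon(y)\,y'$ is a polarization up to a global sign. It is therefore nondegenerate on the image of $\Gamma^*$. It follows that
$$
\Gamma_*\,\epsilon\,\Gamma^*:H^{2d-j}(X)\longrightarrow H^j(X)
$$
is an algebraic isomorphism. This proves $B(X)$.
\end{proof}

\begin{corollary}
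The semi-topological Quillen--Lichtenbaum conjecture for smooth projective complex varieties implies Grothendieck's standard conjectures over $\C$. So does its analogue for cobordism.\qed
\end{corollary}

\begin{remark}
For $d=3$ we have $2d-4=d-1$. By Theorem \ref{thm:standard} with $N=3$, lowering the unconditional bound $2d-3$ of Corollary \ref{cor:onto} by one would prove the Lefschetz standard conjecture for all complex threefolds.
\end{remark}

\end{document}
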